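\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\pmone}{\{-1,1\}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\PARITY}{\mathsf{PARITY}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openq}[theorem]{Open question}

\title{A Short Proof of Approximate Degree Composition\\ for Recursive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Kayal, Mittal, Paraashar and Saurabh showed that approximate degree
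composes, up to polylogarithmic factors, when the outer or the inner function is
recursive. Pednekar and Podder later proved composition for all total Boolean
functions, with only a constant loss. We give a simpler proof of the second
theorem, and hence of the first.

The proof attaches to the inner function an inner product under which
multiplication by a low-degree polynomial has small norm. One application of the
Cauchy--Schwarz inequality then replaces the trigonometric polynomials, Taylor
expansions and squarefree extraction used by Pednekar and Podder. The only facts
about approximate degree that we need are error reduction and linear programming
duality.
\end{abstract}

\section{Introduction}

The approximate degree $\adeg(f)$ of a Boolean function $f$ is the least degree
of a real polynomial that is within a small constant of $f$ on every
input~\cite{NS94}. It bounds quantum query complexity from below~\cite{BBCMW01},
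and it has many other uses, surveyed in~\cite{BT22}.

Given $f$ on $n$ bits and $g$ on $m$ bits, let
$(f\circ g)(x_1,\dots,x_n)=f(g(x_1),\dots,g(x_n))$, where the $x_j$ are disjoint
blocks of $m$ bits. Sherstov~\cite{She13b} proved that
$\adeg(f\circ g)=O(\adeg(f)\,\adeg(g))$. The composition problem asks for the
matching lower bound. For a long time this was available, sometimes with a
logarithmic loss, only in special cases. These include
\begin{itemize}
\item the function $\AND\circ\OR$~\cite{BT13,She13a},
\item outer functions of linear approximate degree~\cite{She12},
\item symmetric outer functions~\cite{BBGK18}, and
\item outer functions whose approximate degree is of the order of the square
root of their block sensitivity~\cite{CKMPSS23}.
\end{itemize}

Chakraborty, Kayal, Mittal, Paraashar and Saurabh~\cite{CKMPS24} added the
\emph{recursive} functions $h^d=h\circ\dots\circ h$ to this list. They prove a
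lower bound with a layer of majority gates placed between $f$ and $g$. They then
simulate that layer inside $h^d$, using Valiant's formula for
majority~\cite{Val84} and a case analysis of $h$. The base functions $\AND$,
$\OR$ and $\PARITY$ are left to the theorems of~\cite{BBGK18,She12}.

Pednekar and Podder~\cite{PP26} recently settled the problem for all total
functions. From a dual witness for $g$ they construct a one-parameter family of
distributions. Averaging over this family produces a multivariate trigonometric
polynomial, and they recover $f$ from the squarefree terms of its Taylor series.
We show that this analytic machinery can be avoided.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CKMPS24}.

\begin{theorem}[\cite{CKMPS24}]\label{thm:recursive}
Let $f$ and $g$ be Boolean functions on $n$ and $m$ bits, and let
$d=\Omega(\log\log n)$. Suppose that
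\begin{enumerate}
\item $f=h^d$ for some Boolean function $h$, or
\item $g=h^d$ for some Boolean function $h$ of constant arity other than $\AND$
and $\OR$.
\end{enumerate}
Then $\adeg(f\circ g)=\Omega\big(\adeg(f)\,\adeg(g)/\mathrm{polylog}(n)\big)$.
\end{theorem}

Our argument has no case analysis and never uses the recursive structure. It
therefore proves the following stronger statement, of which
Theorem~\ref{thm:recursive} is a special case.

\begin{theorem}[\cite{PP26}]\label{thm:general}
For all total Boolean functions $f$ and $g$, we have
$\adeg(f\circ g)=\Omega(\adeg(f)\,\adeg(g))$, with an absolute implied constant.
\end{theorem}

No result of~\cite{CKMPS24} or~\cite{PP26} is assumed. The whole proof is in
Section~\ref{sec:proof}.

\subsection{Proof Ideas}

Let all functions take values $\pm1$. Suppose that $p$ has degree $D$ and
approximates $f\circ g$, and let $\Delta$ be about $\adeg(g)$.

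\medskip\noindent\emph{Averaging over the blocks.}
As in~\cite{She13a}, we turn $p$ into an approximation of $f$ by averaging. For
$z\in\pmone^n$ we draw block $j$ from a distribution on $g^{-1}(z_j)$, and we let
$Q(z)$ be the mean of $p$. The multilinear polynomial $Q$ approximates $f$, but
its degree may be large. However, suppose that $|Q(sz)|\le e^{O(D/\Delta)}$ for
all complex $s$ with $|s|\le 4/3$. Then the homogeneous parts of $Q$ decay
geometrically, and we can discard those of degree above $O(D/\Delta)$.

\medskip\noindent\emph{A change of inner product.}
We obtain this bound by writing $Q(sz)$ as a Rayleigh quotient of the operator
``multiply by $p$'' in a suitable inner product. In a basis of orthogonal
polynomials this operator is banded. Its norm therefore stays below
$e^{O(D/\Delta)}$ when the basis vectors receive weights that vary on the scale
$\Delta$. The key point is that this norm bound is \emph{linear in the inner
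product}, so it survives averaging. We average two such inner products, chosen
so that the interactions between distinct inputs with the same value of $g$
cancel. A top eigenvector of the average gives the two distributions.

\medskip\noindent\emph{Relation to earlier proofs.}
The closest work is~\cite{PP26}. The following ideas come from there: building
from the dual witness an operator graded by degree, using its band structure,
taking an extremal vector of the part that couples $g^{-1}(1)$ to $g^{-1}(-1)$,
and truncating $Q$. In~\cite{PP26} the operator generates a unitary flow. One
differentiates the flow, bounds the frequencies of the averaged polynomial,
identifies $Q$ with the squarefree part of a Taylor series, bounds the Taylor
coefficients, and bounds the norm of squarefree extraction. Our contribution is
to replace these five steps by Claim~\ref{clm:band}, the averaging of inner
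products, and the Cauchy--Schwarz inequality.

The remaining tools are classical. Bounding homogeneous parts by restricting to
a line is used in~\cite{She13b}. Banded matrices are used to bound approximate
degree in~\cite{ABKRT21}, and weighted norms of local operators are familiar from
the Combes--Thomas method~\cite{CT73}. The ellipse in our proof is the numerical
range of a $2\times2$ matrix.

\section{Notations and Preliminaries}

We write Boolean functions as maps $\pmone^n\to\pmone$. Passing from $\{0,1\}$ to
$\pmone$ preserves degrees and doubles errors. For a polynomial $p$, we let
$\|p\|_\infty$ be the maximum of $|p|$ on the Boolean cube.

\begin{defi}[Approximate degree]
For $0<\varepsilon<1$, let $\deg_\varepsilon(f)$ be the least degree of a real
polynomial $p$ with $\|p-f\|_\infty\le\varepsilon$. We set
$\adeg(f)=\deg_{2/3}(f)$, which corresponds to error $1/3$ over $\{0,1\}$.
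\end{defi}

We use two standard facts; see~\cite{BT22}. The first is proved by composing with
a fixed univariate polynomial, and the second is linear programming duality.

\begin{fact}[Error reduction]\label{fact:error}
For each fixed $0<\varepsilon<1$, we have $\deg_\varepsilon(f)=\Theta(\adeg(f))$,
with constants that depend only on $\varepsilon$.
\end{fact}

\begin{fact}[Dual witness]\label{fact:dual}
If $\deg_\varepsilon(g)\ge\Delta\ge1$, then there is a real function $\psi$ on the
domain of $g$ such that $\sum_x|\psi(x)|=1$, $\sum_x\psi(x)g(x)>\varepsilon$, and
$\sum_x\psi(x)q(x)=0$ for all polynomials $q$ of degree less than $\Delta$.
\end{fact}

For a distribution $\mu$ on $\pmone^m$, let $L^2(\mu)$ be the space of complex
functions on the support of $\mu$, with inner product
$\ip{u}{v}=\Exp_\mu[\overline{u}v]$ and norm $\|u\|$. We identify $L^2(\mu^n)$
with $L^2(\mu)^{\otimes n}$ through
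$(u_1\otimes\dots\otimes u_n)(x)=\prod_j u_j(x_j)$. Products of functions are
pointwise. For an operator $M$, we write $\|M\|$ for the operator norm.

\section{Composition theorem for recursive and general functions}\label{sec:proof}

We derive the theorems from one lemma about the inner function. The lemma is
proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:main}
Let $g\colon\pmone^m\to\pmone$ be non-constant, and let $\Delta=\deg_{19/20}(g)$.
There are a distribution $\mu$ on $\pmone^m$, a real unit vector $w\in L^2(\mu)$,
and a positive definite operator $S$ on $L^2(\mu)$ with the following properties.
\begin{enumerate}
\item[(a)] $Sw=9w$ and $S(gw)=gw$.
\item[(b)] For all $n\ge1$, all real polynomials $p$ of degree at most $D$ in $nm$
variables, and all $y\in L^2(\mu^n)$,
\[
\ip{py}{S^{\otimes n}(py)}\;\le\; e^{16D/\Delta}\,\|p\|_\infty^2\,
\ip{y}{S^{\otimes n}y}.
\]
\end{enumerate}
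\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:recursive} and~\ref{thm:general}]
We may assume that $f$ and $g$ are non-constant. Take $\Delta,\mu,w,S$ from
Lemma~\ref{lem:main}. Let $p$ be a polynomial of degree $D=\deg_{1/3}(f\circ g)$
with $\|p-f\circ g\|_\infty\le1/3$, so that $\|p\|_\infty\le4/3$. Since $g$ or
$-g$ is a restriction of $f\circ g$, we have $D\ge\Delta\ge1$. Define the real
multilinear polynomial
\[
Q(u_1,\dots,u_n)=\Exp_{x\sim\mu^n}\Big[\,p(x)\prod_{j=1}^n
\big(1+u_j\,g(x_j)\big)\,w(x_j)^2\Big].
\]
Fix $z\in\pmone^n$.

\medskip\noindent\emph{$Q$ approximates $f$.}
By (a), the vectors $w$ and $gw$ are orthogonal. Thus $\Exp_\mu[gw^2]=0$, while
$\Exp_\mu[w^2]=1$. It follows that $(1+z_jg)w^2\mu$ is a probability distribution
supported on $g^{-1}(z_j)$. So $Q(z)$ is an average of values of $p$ at inputs
where $f\circ g$ equals $f(z)$, and
\begin{equation}\label{eq:approx}
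|Q(z)-f(z)|\le 1/3.
\end{equation}

\noindent\emph{$Q$ is small on an ellipse.}
Let $\zeta\in\mathbb{C}$ have $|\zeta|=3$, and put $s=(\zeta+1/\zeta)/2$. Let
$y=y_1\otimes\dots\otimes y_n$, where $y_j=(1+\zeta z_jg)w$. From (a) and
$\overline\zeta=9/\zeta$ we get the pointwise identity
\[
\overline{Sy_j}\cdot y_j=(9+\overline\zeta z_jg)(1+\zeta z_jg)\,w^2
=18\,(1+sz_jg)\,w^2 .
\]
Hence $\ip{y}{S^{\otimes n}(py)}=18^n\,Q(sz)$ and $\ip{y}{S^{\otimes n}y}=18^n$.
The Cauchy--Schwarz inequality for the form $\ip{\cdot}{S^{\otimes n}\cdot}$,
followed by (b), gives
\begin{equation}\label{eq:ellipse}
|Q(sz)|\le \tfrac43\,e^{8D/\Delta}.
\end{equation}

\noindent\emph{Truncating $Q$.}
As $\zeta=3e^{i\theta}$ goes around its circle,
$s=\frac53\cos\theta+\frac43 i\sin\theta$ traces an ellipse enclosing the disc
$|s|\le4/3$. By the maximum principle, \eqref{eq:ellipse} holds on that disc.
Write $Q(sz)=\sum_k Q_k(z)s^k$, where $Q_k$ is the homogeneous part of $Q$ of
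degree $k$. Cauchy's estimate gives $|Q_k(z)|\le\frac43e^{8D/\Delta}(3/4)^k$. Let
$N=\lceil 28D/\Delta\rceil+9$. Since $(4/3)^{28}>e^8$ and $(4/3)^9>12$,
\[
\sum_{k>N}|Q_k(z)|\le 4\,e^{8D/\Delta}\,(3/4)^N\le 1/3 .
\]
Together with~\eqref{eq:approx}, this shows that $\sum_{k\le N}Q_k$ is within
$2/3$ of $f$ at every $z\in\pmone^n$. Therefore $\adeg(f)\le N\le 38D/\Delta$,
that is,
\[
\deg_{1/3}(f\circ g)\;\ge\;\tfrac1{38}\,\adeg(f)\,\deg_{19/20}(g).
\]
Fact~\ref{fact:error} now gives Theorem~\ref{thm:general}, and with it both cases
of Theorem~\ref{thm:recursive}.
\end{proof}

\subsection{Proof of the main technical lemma (Lemma~\ref{lem:main})}\label{sec:lemma}

Property (b) will come from the following observation about banded operators.

\begin{claim}\label{clm:band}
Let $(e_a)$ be an orthonormal basis of a finite-dimensional space, and let
$Te_a=\tau_ae_a$ with all $\tau_a>0$. Let $C>0$, and let $M$ be an operator with
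$\ip{e_a}{Me_b}=0$ whenever $\tau_a>C\tau_b$. Then
$\ip{My}{TMy}\le C\,\|M\|^2\ip{y}{Ty}$ for all $y$.
\end{claim}

\begin{proof}
Let $\Pi_t$ be the orthogonal projection onto the span of $\{e_a:\tau_a>t\}$. Then
$T=\int_0^\infty\Pi_t\,dt$, and the hypothesis gives $\Pi_tM=\Pi_tM\Pi_{t/C}$. So
\[
\ip{My}{TMy}=\int_0^\infty\|\Pi_tMy\|^2\,dt
\le\|M\|^2\int_0^\infty\|\Pi_{t/C}\,y\|^2\,dt=C\,\|M\|^2\ip{y}{Ty}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $\psi$ from Fact~\ref{fact:dual} with $\varepsilon=19/20$, and let
$\mu=|\psi|$. Apply Gram--Schmidt in $L^2(\mu)$ to the multilinear monomials in
order of degree, skipping any that depend linearly on earlier ones. This gives a
real orthonormal basis $(e_a)$ whose first element is the constant $1$. Let
$\ell(a)$ be the degree of the monomial that produced $e_a$. The $e_a$ with
$\ell(a)\le k$ span the polynomials of degree at most $k$. Hence, for every
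monomial $q$,
\begin{equation}\label{eq:band}
\ip{e_a}{qe_b}=0\qquad\text{whenever } |\ell(a)-\ell(b)|>\deg q .
\end{equation}
Indeed, the expression is symmetric in $a$ and $b$, and $qe_b$ has degree at most
$\ell(b)+\deg q$.

\medskip\noindent\emph{Construction of $S$, and property (a).}
Let $G$ be multiplication by $g$, and define
\[
He_a=\eta_a e_a\quad\text{with}\quad\eta_a=\max\{1-2\ell(a)/\Delta,\,-1\},
\qquad\qquad B=\tfrac12(H-GHG).
\]
These operators are self-adjoint and preserve real functions. The unit vector
$\sign\psi$ is orthogonal to all polynomials of degree less than $\Delta$, so it
lies in the $(-1)$-eigenspace of $H$. Its inner product with the unit vector $g$
exceeds $19/20$. So the projection of $g$ on this eigenspace has squared norm at
least $9/10$, and $\ip{g}{Hg}\le\frac1{10}-\frac9{10}=-\frac45$. Since $H1=1$,
\[
\ip{1}{B1}=\tfrac12\big(1-\ip{g}{Hg}\big)\ge \tfrac9{10}.
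\]
Thus $B$ has a real unit eigenvector $w$ with eigenvalue $\kappa\ge9/10$. As
$BG=-GB$, the vector $gw$ is an eigenvector with eigenvalue $-\kappa$. Put
$c=4/\kappa\le40/9$ and
\begin{equation}\label{eq:S}
S=5I+cB=\tfrac12\,(5I+cH)+\tfrac12\,G\,(5I-cH)\,G .
\end{equation}
The first expression gives (a). The second shows that $S$ is positive definite,
because all eigenvalues of $5I\pm cH$ are at least $5/9$.

\medskip\noindent\emph{Property (b).}
By~\eqref{eq:S}, $S^{\otimes n}$ is the average, over $\sigma\in\pmone^n$, of the
operators $UTU$, where
\[
T=\bigotimes_{j=1}^n(5I+\sigma_jcH),\qquad
U=\text{multiplication by }\prod_{j:\,\sigma_j=-1}g(x_j).
\]
The inequality in (b) is linear in $S^{\otimes n}$, and $U$ is self-adjoint and
commutes with multiplication by $p$. So it suffices to prove the inequality with
$T$ in place of $S^{\otimes n}$.

The operator $T$ is diagonal in the basis
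$e_{\mathbf a}=e_{a_1}\otimes\dots\otimes e_{a_n}$, with eigenvalues
$\tau_{\mathbf a}=\prod_j(5+\sigma_jc\,\eta_{a_j})$. Suppose that
$\ip{e_{\mathbf a}}{p\,e_{\mathbf b}}\neq0$. Then the same holds for some monomial
$\prod_jq_j(x_j)$ of $p$, and~\eqref{eq:band} gives
$\sum_j|\ell(a_j)-\ell(b_j)|\le\sum_j\deg q_j\le D$. Consequently
\[
\frac{\tau_{\mathbf a}}{\tau_{\mathbf b}}
\le\prod_{j=1}^n\Big(1+\frac{c\,|\eta_{a_j}-\eta_{b_j}|}{5/9}\Big)
\le\prod_{j=1}^n\Big(1+\frac{16\,|\ell(a_j)-\ell(b_j)|}{\Delta}\Big)
\le e^{16D/\Delta}.
\]
Multiplication by $p$ has operator norm at most $\|p\|_\infty$, so
Claim~\ref{clm:band} with $C=e^{16D/\Delta}$ completes the proof.
\end{proof}

\section{Conclusion}

Composition for recursive functions, and indeed for all total functions, reduces
to finding one operator $S$ for the inner function. This operator separates $w$
from $gw$ by a constant factor, yet it barely distorts multiplication by a
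low-degree polynomial on any number of blocks. Our argument loses a constant
factor at each composition, and we do not know the answer to the following.

\begin{openq}
Is there an optimization problem over such operators whose value is
$\Theta(\adeg(g))$ and is exactly multiplicative under composition?
\end{openq}

\begin{thebibliography}{99}

\bibitem{ABKRT21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity
theorem. In \emph{STOC}, 2021.

\bibitem{BBCMW01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf.
Quantum lower bounds by polynomials. \emph{Journal of the ACM}, 48(4), 2001.

\bibitem{BBGK18}
S.~Ben-David, A.~Bouland, A.~Garg and R.~Kothari.
Classical lower bounds from quantum upper bounds. In \emph{FOCS}, 2018.

\bibitem{BT13}
M.~Bun and J.~Thaler.
Dual lower bounds for approximate degree and Markov--Bernstein inequalities.
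In \emph{ICALP}, 2013.

\bibitem{BT22}
M.~Bun and J.~Thaler.
Approximate degree in classical and quantum computing.
\emph{Foundations and Trends in Theoretical Computer Science}, 15(3--4), 2022.

\bibitem{CKMPSS23}
S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar, S.~Sanyal and N.~Saurabh.
On the composition of randomized query complexity and approximate degree.
In \emph{APPROX/RANDOM}, 2023.

\bibitem{CKMPS24}
S.~Chakraborty, C.~Kayal, R.~Mittal, M.~Paraashar and N.~Saurabh.
Approximate degree composition for recursive functions.
In \emph{APPROX/RANDOM}, 2024. arXiv:2407.08385.

\bibitem{CT73}
J.-M.~Combes and L.~Thomas.
Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\emph{Communications in Mathematical Physics}, 34, 1973.

\bibitem{NS94}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4, 1994.

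\bibitem{PP26}
S.~Pednekar and S.~Podder.
A general composition theorem for approximate degree. arXiv:2609.30139, 2026.

\bibitem{She12}
A.~A.~Sherstov.
Strong direct product theorems for quantum communication and query complexity.
\emph{SIAM Journal on Computing}, 41(5), 2012.

\bibitem{She13a}
A.~A.~Sherstov.
Approximating the AND-OR tree. \emph{Theory of Computing}, 9, 2013.

\bibitem{She13b}
A.~A.~Sherstov.
Making polynomials robust to noise. \emph{Theory of Computing}, 9, 2013.

\bibitem{Val84}
L.~G.~Valiant.
Short monotone formulae for the majority function.
\emph{Journal of Algorithms}, 5(3), 1984.

\end{thebibliography}

\end{document}
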